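\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\dd{\mathrm{d}}
\newcommand{\norm}[1]{\| #1 \|}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An optimal-order bound for rigid spherical designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rigid $t$-design on $S^d$ with $t\geq3$ has at most $2t^d+8$ points. This improves Kamio's bound, which has order $(2t)^{d+1}$, and it matches the order in $t$ of the Delsarte--Goethals--Seidel lower bound. For $t\leq4$ and for antipodal $5$-designs we obtain bounds that are polynomial in $d$. We also show that rigid weighted $5$-designs can be exponentially large in $d$.
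\end{abstract}

\maketitle

Throughout, $t\geq2$, the coordinates of $\R^{d+1}$ are $x_0,\ldots,x_d$, and integrals are taken for the uniform probability measure on $S^d$. Let $V_t\subset L^2(S^d)$ consist of the polynomials of degree at most $t$ with integral zero, and put
\[
D_t=\dim V_t=\binom{t+d}{d}+\binom{t+d-1}{d}-1.
\]
Define $\phi(x)\in V_t$ by $\langle p,\phi(x)\rangle=p(x)$ for all $p\in V_t$. The addition formula gives $\norm{\phi(x)}^2=D_t$. For fixed weights $w_1,\ldots,w_n>0$, put
\[
F\colon (S^d)^n\to V_t,\qquad F(y_1,\ldots,y_n)=\sum_{i=1}^n w_i\,\phi(y_i).
\]
A set $X=\{v_1,\ldots,v_n\}$ of $n$ distinct points is a \emph{weighted $t$-design} if $v=(v_1,\ldots,v_n)$ is a zero of $F$. It is a \emph{$t$-design} if, in addition, the weights are equal.

Rigidity goes back to Bannai \cite{Ban84,Ban87}. We extend it to weighted designs by keeping the weights fixed.

\begin{definition}
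A weighted $t$-design $X$ is \emph{rigid} if every zero of $F$ sufficiently close to $v$ has the form $(gv_1,\ldots,gv_n)$ with $g\in O(d+1)$.
\end{definition}

Since $t\geq2$, the set $X$ spans $\R^{d+1}$, so using $SO(d+1)$ here gives the same notion. Bannai \cite{Ban87} conjectured that the size of a rigid $t$-design on $S^d$ is bounded in terms of $t$ and $d$, and found the sharp bound $2t+1$ for $d=1$. Sali \cite{Sal93} studied the case $t=2$. Kamio \cite{Kam24} proved the conjecture through the inequality
\[
(n-d-1)!\leq t(2t-1)^{(d+1)(n-d-1)-1},
\]
which allows $n$ up to about $e(2t-1)^{d+1}$. We know of no better general bound. Kamio counts isolated zeros of $F$. We instead move the points of $X$ slightly, so that they become critical points of one function on $S^d$, and count those.

\begin{lemma}\label{penalty}
Let $M$ be a Riemannian manifold, $V$ a Euclidean space, and $G\colon M\to V$ a smooth map. Let $K\subset M$ be a nonempty compact set which is the zero set of $G$ in some neighbourhood of $K$, and let $\psi$ be a smooth function near $K$. Then for small $\varepsilon>0$ there are points $y_\varepsilon$, tending to $K$ as $\varepsilon\to0$, with the following property. If $p_\varepsilon=G(y_\varepsilon)$, then the function
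\[
\langle p_\varepsilon,G(\cdot)\rangle+\varepsilon\psi
\]
is critical at $y_\varepsilon$, and its Hessian there is positive semidefinite on $\ker \dd G(y_\varepsilon)$. In particular, this Hessian has at most $\dim V$ negative eigenvalues.
\end{lemma}

\begin{proof}
Let $y_\varepsilon$ minimize $\frac12\norm{G}^2+\varepsilon\psi$ on a fixed small compact neighbourhood of $K$. Comparison with a point of $K$ gives $\norm{G(y_\varepsilon)}^2=O(\varepsilon)$. Hence $y_\varepsilon$ tends to $K$, and it is an interior minimum for small $\varepsilon$. At $y_\varepsilon$, the functions $\frac12\norm{G}^2$ and $\langle p_\varepsilon,G\rangle$ have the same differential, and their Hessians differ by the form $u\mapsto\norm{\dd G(u)}^2$.
\end{proof}

We use two forms of B\'ezout's theorem. Define the degree of a complex affine algebraic set as the sum of the degrees of its irreducible components. Then $\deg(Y\cap Z)\leq\deg Y\cdot\deg Z$ \cite{Hei83}. Also, if $m$ equations in $\C^m$ have finitely many solutions, then the number of solutions, counted with multiplicity, is at most the product of the degrees \cite[\S12.3]{Ful98}.

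\begin{lemma}\label{counting}
Let $t\geq3$ and $1\leq k\leq d$. Let $p$ be a real polynomial of degree at most $t$, and let $\theta_1,\ldots,\theta_k\in\R$ be linearly independent over $\mathbb{Q}$. Consider the function
\[
f=p+\sum_{j=1}^k\theta_j\log(2+x_j)\qquad\text{on }S^d.
\]
\begin{enumerate}
\item[(a)] If $k=1$, then $x_1$ takes at most $\frac{2t}{t-2}(t-1)^d$ values on the critical set of $f$.
\item[(b)] If $k=d$, then $f$ has at most $\frac12+\frac{t-1}{t-2}\,t^d$ critical points with positive semidefinite Hessian.
\end{enumerate}
\end{lemma}

\begin{proof}
The $1$-form $\dd f$ is regular on the smooth complex variety
\[
U=\Bigl\{x\in\C^{d+1}:\sum_jx_j^2=1,\ x_1,\ldots,x_k\neq-2\Bigr\}.
\]
Let $Z\subset U$ be its zero set. We claim that $x_1,\ldots,x_k$ are constant on every irreducible component of $Z$. Otherwise $Z$ contains an irreducible curve on which some $x_j$, $1\leq j\leq k$, is not constant. On the smooth projective model of this curve, $\dd f$ vanishes identically and $2+x_j$ has a zero. The residue of $\dd f$ at that zero is $\sum_{l=1}^k\theta_l\operatorname{ord}(2+x_l)$, which is nonzero by the independence of the $\theta_l$. This contradiction proves the claim.

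For $x\in Z$, the gradient of $f$ in $\C^{d+1}$ equals $\mu(x)x$ for a scalar $\mu(x)$. Adding $c\sum_jx_j^2$ to $p$ leaves $\dd f$ unchanged on $U$ and replaces $\mu$ by $\mu+2c$. So we may assume that $\mu\neq0$ on any prescribed finite subset of $Z$. The set
\[
\widetilde Z=\{(x,\lambda)\in Z\times\C:\lambda^{t-2}=\mu(x)\}
\]
is the solution set in $\C^{d+2}$ of the equations $\sum_jx_j^2=1$ and
\begin{align*}
(2+x_j)(\partial_jp-\lambda^{t-2}x_j)+\theta_j&=0\qquad(1\leq j\leq k),\\
\partial_jp-\lambda^{t-2}x_j&=0\qquad(j=0\text{ or }j>k).
\end{align*}
The product of their degrees is at most $B_k=2t^k(t-1)^{d+1-k}$.

(a) By the claim, $x_1$ takes finitely many values on $Z$. For each value $a$, the set $\widetilde Z_a=\widetilde Z\cap\{x_1=a\}$ is a union of irreducible components of $\widetilde Z$. Choose $x\in Z$ with $x_1=a$; we may assume $\mu(x)\neq0$. The line $\{x\}\times\C$ meets $\widetilde Z_a$ in exactly $t-2$ points, so $\deg\widetilde Z_a\geq t-2$. As $\deg\widetilde Z\leq B_1$, there are at most $B_1/(t-2)$ values.

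(b) By the claim, $Z$ is finite, so we may assume that $\mu\neq0$ on $Z$. Let $m(x)$ be the Milnor number of $f$ at $x\in Z$. The map $\lambda\mapsto\lambda^{t-2}$ is locally invertible away from $0$, so $x$ gives $t-2$ solutions of the system, each of multiplicity $m(x)$. Therefore $\sum_{x\in Z}m(x)\leq B_d/(t-2)$.

Suppose that $f$ has $s$ real critical points with positive semidefinite Hessian. For each such point $y$, add to $f$ the function $\delta|x-y|^2$ multiplied by a cutoff which equals $1$ near $y$ and vanishes near the other critical points. For small $\delta>0$, these $s$ points become nondegenerate minima. Then add a much smaller generic linear function. We obtain a Morse function on $S^d$ with at least $s$ local minima. Since $S^d$ is connected, it has at least $s-1$ critical points of index one.

All critical points of the new function lie close to real points of $Z$. Near such a point $x$, it is a small holomorphic perturbation of $f$, and so has at most $m(x)$ critical points. Hence $2s-1\leq B_d/(t-2)$.
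\end{proof}

\begin{theorem}\label{main}
Let $t\geq3$, and let $X\subset S^d$ be a rigid $t$-design, possibly weighted, with $n$ points. Then
\[
n\leq d+\frac{2t}{t-2}(t-1)^d
\qquad\text{and}\qquad
n\leq d+\frac12+D_t+\frac{t-1}{t-2}\,t^d .
\]
In particular, $n\leq2t^d+8$, and $n\leq(1+2/d!+o(1))\,t^d$ for fixed $d$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Number the points so that $v_1,\ldots,v_d$ are linearly independent, and choose orthonormal coordinates in which $x_1$ is injective on $X$. Only the identity and one reflection fix $v_1,\ldots,v_d$. By rigidity, $(v_{d+1},\ldots,v_n)$ is therefore an isolated zero of
\[
G(y_{d+1},\ldots,y_n)=F(v_1,\ldots,v_d,y_{d+1},\ldots,y_n).
\]
Take $k\in\{1,d\}$ and real numbers $\theta_1,\ldots,\theta_k$ that are linearly independent over $\mathbb{Q}$. Apply Lemma~\ref{penalty} to this isolated zero, with
\[
\psi(y)=\sum_{i>d}w_ih(y_i),\qquad h=\sum_{j=1}^k\theta_j\log(2+x_j).
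\]
Write $y_\varepsilon=(z_{d+1},\ldots,z_n)$, and fix $\varepsilon$ so small that the $z_i$ have distinct $x_1$-coordinates. The function $f=p_\varepsilon+\varepsilon h$ satisfies the hypotheses of Lemma~\ref{counting}, and
\[
\langle p_\varepsilon,G(y)\rangle+\varepsilon\psi(y)=\text{const}+\sum_{i>d}w_if(y_i).
\]
Thus every $z_i$ is a critical point of $f$. With $k=1$, Lemma~\ref{counting}(a) gives the first inequality.

The Hessian of the displayed function at $y_\varepsilon$ is block diagonal, with blocks $w_i\Hess f(z_i)$, and it has at most $D_t$ negative eigenvalues. So at least $n-d-D_t$ of the blocks are positive semidefinite. With $k=d$, Lemma~\ref{counting}(b) gives the second inequality.

Finally, put $b_d=2t^d-\frac{2t}{t-2}(t-1)^d$. Then $b_1=b_2=-\frac{2t}{t-2}\geq-6$, $b_3\geq6$ and $b_{d+1}=(t-1)b_d+2t^d$. Hence $b_d\geq d-8$ for all $d$, and $n\leq2t^d+8$. The last assertion follows from $D_t=(2/d!+o(1))t^d$.
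\end{proof}

Every $t$-design has at least $\binom{d+\lfloor t/2\rfloor}{d}\geq(t/2)^d/d!$ points \cite{DGS77}. Hence every rigid design has the smallest possible size up to a factor depending only on $d$. A bound $o(t^d)$ could hold only if there were no rigid $t$-designs on $S^d$ for large $t$. For $d=1$, Theorem~\ref{main} agrees with Bannai's sharp bound up to an additive constant.

For fixed $t$, Theorem~\ref{main} is exponential in $d$, while the number $D_t$ of equations is polynomial in $d$. For small $t$ and equal weights, the exponential can be removed.

\begin{theorem}\label{poly}
There is an absolute constant $C$ with the following properties. A rigid $t$-design on $S^d$ with $t\in\{2,3,4\}$ has at most $Cd^{2t-2}$ points. An antipodal rigid $5$-design on $S^d$ has at most $Cd^6$ points.
\end{theorem}

\begin{proof}
Let $X$ be such a design, with $n$ points. Put $s=\min(t,4)$ and $D=D_s=O(d^s)$. We must show that $n=O(d^{2s-2})$. By \cite{Kam24} we may assume $d\geq146$. We may also assume $dn>2D+d(d+1)$. For a function $p$ on $S^d$, let $H_x$ be its spherical Hessian at $x$. We write $|\cdot|$ for the Frobenius norm of a matrix.

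We first find $p\in V_s$ with $\norm p=1$ such that every point of $X$ is critical for $p$, and the matrices $H_x$, $x\in X$, have at most $2D$ negative eigenvalues in total.

Suppose $t\leq4$, and take all weights equal to $1$. Let $K\subset(S^d)^n$ be the $O(d+1)$-orbit of $v$. It is a compact submanifold of codimension greater than $D$. By rigidity and equivariance, it is the zero set of $F$ in a neighbourhood of $K$. Apply Lemma~\ref{penalty} with $G=F$ and $\psi=-\frac12\operatorname{dist}(\cdot,K)^2$. Along $K$ we have $\dd\psi=0$, and $-\Hess\psi$ is the projection onto the normal space. So for small $\varepsilon$ there is a unit vector $u\in\ker\dd F(y_\varepsilon)$ with $\Hess\psi(u,u)\leq-\frac12$. Then $\Hess\langle p_\varepsilon,F\rangle(u,u)\geq\varepsilon/2$, and hence $p_\varepsilon\neq0$ and $\varepsilon/\norm{p_\varepsilon}$ is bounded.

Passing to a subsequence and replacing $X$ by an orthogonal image, we may assume that
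\[
y_\varepsilon\to v,\qquad p_\varepsilon/\norm{p_\varepsilon}\to p,\qquad \varepsilon/\norm{p_\varepsilon}\to\kappa\geq0.
\]
In the limit, $\langle p,F\rangle+\kappa\psi$ is critical at $v$, and its Hessian has at most $D$ negative eigenvalues. Since $\dd\psi=0$ and $\Hess\psi$ is negative semidefinite at $v$, the same holds for $\langle p,F(y)\rangle=\sum_ip(y_i)$. This is the required $p$.

If $X$ is an antipodal $5$-design, apply the same argument to one point from each antipodal pair, with the even part of $V_4$ in place of $V_t$. A nearby zero, together with its antipodes, is again a $5$-design, so the orbit is again isolated. The resulting $p$ is even. Restoring the antipodes doubles the number of negative eigenvalues, which is then at most $2D$.

Next we bound $\eta=\frac1n\sum_{x\in X}|H_x|^2$ from above. We have $|p|\leq\sqrt D$ on $S^d$, and on each great circle $p$ is a trigonometric polynomial of degree at most $4$. By Bernstein's inequality, all eigenvalues of $H_x$ have absolute value at most $16\sqrt D$. The spherical Laplacian of $p$ lies in $V_s$, so $\sum_{x\in X}\tr H_x=0$. The absolute values of all the eigenvalues therefore sum to at most $2\cdot2D\cdot16\sqrt D$, and
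\begin{equation}\label{upper}
n\eta\leq1024\,D^2.
\end{equation}

It remains to bound $\eta$ from below. Extend $p$ to $\R^{d+1}$ as $p=\sum_{k=1}^sp_k$, where $p_k$ is harmonic and homogeneous of degree $k$. Let $\nabla$ be the Euclidean gradient, let $A=A(x)$ be the Euclidean Hessian of $p$, and put $r=\sum_k(s-k)p_k$. For $x\in X$ we have $\nabla p(x)=\mu x$ for some $\mu=\mu(x)$. If $\Pi$ is the projection onto $x^\perp$, then
\[
H_x=\Pi A\Pi-\mu\Pi,\qquad Ax=(s-1)\mu x-\nabla r,
\]
the second identity being Euler's. From $\tr A=0$ we get $(d+s-1)\mu=x\cdot\nabla r-\tr H_x$, and so
\begin{equation}\label{mu}
|\mu|\leq\frac{|\nabla r|}{d}+\frac{|H_x|}{\sqrt d}.
\end{equation}
Consequently, at every point of $X$,
\[
|A|\leq|\Pi A\Pi|+\sqrt2\,|Ax|
\leq|H_x|+(\sqrt d+3\sqrt2)|\mu|+\sqrt2\,|\nabla r|
\leq3|H_x|+2|\nabla r|.
\]
The polynomials $|A|^2$ and $|\nabla r|^2$ have degree at most $2s-4\leq s$. Squaring and averaging over the design $X$ therefore gives
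\begin{equation}\label{avg}
\int|A|^2\leq18\eta+8\int|\nabla r|^2.
\end{equation}

Put $a_k=\int|\nabla p_k|^2$ and $a=\sum_ka_k$. A homogeneous harmonic polynomial $q$ of degree $k$ satisfies $\int|\nabla q|^2=k(2k+d-1)\int q^2$, and harmonics of different degrees are orthogonal. Applying this to the $p_k$ and to their partial derivatives, we find
\[
a\geq d,\qquad\int|A|^2\geq d(a-a_1),\qquad\int|\nabla r|^2\leq9a.
\]
The constant vector $\nabla p_1=\int\nabla p$ is the average of $\mu(x)x$ over $X$. So \eqref{mu} gives $a_1\leq18a/d^2+2\eta/d$. Substituting into \eqref{avg}, we obtain $da\leq20\eta+73a$. As $d\geq146$, it follows that $\eta\geq da/40\geq d^2/40$. By \eqref{upper}, $n\leq40960\,D^2/d^2=O(d^{2s-2})$.
\end{proof}

Equal weights are essential in Theorem~\ref{poly}. In the weighted generality of Theorem~\ref{main}, exponential growth in $d$ does occur. The example is a classical cubature formula \cite{Str71}; what we prove is its rigidity.

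\begin{theorem}\label{example}
For every $d\geq4$ there is an antipodal rigid weighted $5$-design on $S^d$ with $2^{d+1}+2(d+1)$ points.
\end{theorem}

\begin{proof}
Put $N=d+1$. Let $X$ consist of the points $\pm e_i$, each of weight $\frac1{N(N+2)}$, and the cube $Q=\{\pm N^{-1/2}\}^N$, each point of weight $\frac{N}{2^N(N+2)}$. The weights sum to $1$ and are invariant under signed permutations. Moreover, $p=\sum_ix_i^4$ has weighted sum $\frac3{N+2}=\int p$. Hence $X$ is a weighted $5$-design.

Suppose that it is not rigid. Then there are zeros $y^{(m)}=(y^{(m)}_x)_{x\in X}$ of $F$ which tend to $v$ and lie outside its orbit. By polar decomposition, after rotations tending to the identity, we may assume that the matrices $(y^{(m)}_{e_i}\cdot e_j)_{i,j}$ are symmetric. Write $y^{(m)}=\exp_v(s_mu^{(m)})$ with $|u^{(m)}|=1$ and $0<s_m\to0$. Pass to a subsequence with $u^{(m)}\to u=(u_x)_{x\in X}$. Then $u\neq0$, the matrix $(u_{e_i}\cdot e_j)_{i,j}$ is symmetric, and
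\begin{equation}\label{first}
\sum_{x\in X}w_x\,\nabla q(x)\cdot u_x=0\qquad\text{whenever }\deg q\leq5.
\end{equation}

Take $q=x_j(x_i^2-x_a^2)(x_i^2-x_b^2)$ with $i,j,a,b$ distinct. Its gradient is $e_j$ at $\pm e_i$ and vanishes on the rest of $X$. So \eqref{first} shows that $u_{-e_i}=-u_{e_i}$.

Now take $q=x_ix_j\bigl(4|x|^2-N(x_i^2+x_j^2)\bigr)$ with $i\neq j$. On $Q$ its gradient is $8x_ix_j\,x$, which is normal to the sphere. The gradient is $\pm(4-N)e_j$ at $\pm e_i$, it is $\pm(4-N)e_i$ at $\pm e_j$, and it vanishes at the other points $\pm e_l$. Since $N\neq4$, \eqref{first} shows that $(u_{e_i}\cdot e_j)_{i,j}$ is skew-symmetric. Hence $u_{\pm e_i}=0$ for all $i$.

Every point of $X$ is critical for $p$ on the sphere, and $\sum_xw_xp(y^{(m)}_x)$ equals $\sum_xw_xp(x)$. Expanding to second order gives $\sum_xw_xH_x(u_x,u_x)=0$, where $H_x$ is the spherical Hessian of $p$. On $Q$, the form $H_x$ is $8/N$ times the identity. Therefore $u=0$, a contradiction.
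\end{proof}

Two questions are not settled here. We do not know whether rigid $t$-designs with equal weights have size polynomial in $d$ for each $t\geq5$; the proof of \eqref{avg} needs $2s-4\leq s$. We also do not know whether rigid $t$-designs exist for arbitrarily large $t$ when $d\geq2$.

\subsection*{Acknowledgement}
Fixing a frame to remove the rotations, and then appealing to an algebraic count, are taken from \cite{Kam24}. Lemma~\ref{penalty} is the classical quadratic penalty method. The index bound drawn from it in Theorem~\ref{poly} is a second-order condition of the kind found in \cite[Chapter~20]{AS04}. The substitution $\mu=\lambda^{t-2}$ in Lemma~\ref{counting} is the one used in \cite{CS13} to count eigenvectors of tensors.

\end{document}
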